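\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\pfrak{{\mathfrak p}}
\def\hhat{{\hat h}}
\def\Acal{{\mathcal A}}
\def\Ccal{{\mathcal C}}
\def\Fcal{{\mathcal F}}
\def\Gcal{{\mathcal G}}
\def\Ucal{{\mathcal U}}
\def\ab{\mathrm{ab}}
\def\id{\mathrm{id}}
\def\Gal{\mathrm{Gal}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Uniform bounds for abelian points]{Uniform bounds for abelian points in dynamical Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field. We prove that a complex rational map of degree $d\geq2$, other than a powering, Chebyshev or Latt\`es map, has at most $B(d,K,H)$ preperiodic points of Weil height at most $H$ in the maximal abelian extension $K^\ab$. Nothing is assumed about the coefficients of the map. Bounds of the same kind hold for points of small canonical height, for backward orbits, and for points of bounded degree over $K^\ab$. We deduce a uniform version of the Andrews--Petsche conjecture. The proof combines the Arakelov--Zhang pairing, the structure of periodic curves in $\PP^1\times\PP^1$, and congruences in abelian extensions at a carefully chosen prime.
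\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K\subset\Qbar\subset\CC$, with maximal abelian extension $K^\ab$. Given a rational map $f$ of degree $d\geq2$ and a point $\alpha$, we write $f^n$ for the $n$-th iterate, and we call $\bigcup_{n\geq0}f^{-n}(\alpha)$ the backward orbit of $\alpha$. The point $\alpha$ is {\em exceptional} if this set is finite. We say that $f$ is {\em special} if it is conjugate to $z^{\pm d}$, to a signed Chebyshev polynomial $\pm T_d$, or to a Latt\`es map.

Andrews and Petsche \cite{AP} conjectured that a polynomial over $K$ can have an infinite backward orbit contained in $K^\ab$ only if it is special and the base point is preperiodic. They settled the case of powering and Chebyshev maps, so the content of the conjecture is that no other maps occur. After partial results, including \cite{FOZ}, \cite{LP} and \cite{Looper}, the conjecture was proved in 2026 by Ferraguti--Pagano \cite{FP} and by Ji--Song--Xie \cite{JSX}. The first of these papers shows more: if $f\in K(z)$ is not special, then only finitely many points of $\PP^1(K^\ab)$ have canonical height below some positive constant. In particular, $f$ has finitely many preperiodic points in $K^\ab$.

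These theorems treat one map at a time, and their proofs begin by choosing a prime adapted to that map and its field of definition. Here we ask how many abelian points there can be when $f$ ranges over all maps of degree $d$. For a point, a map, or a tuple $a$ defined over $\Qbar$, set $\deg_\ab(a)=[K^\ab(a):K^\ab]$. Let $h$ be the absolute logarithmic Weil height, and put
$$
\Acal(K,D,H)=\{x\in\PP^1(\Qbar)\mid \deg_\ab(x)\leq D\text{ and }h(x)\leq H\}.
$$
This set contains all roots of unity, so it is infinite for every $D\geq1$ and $H\geq0$.

\begin{thm}\label{PreperThm}
For all $d,K,D,H$ there is a constant $B$ such that every non-special map $f\in\CC(z)$ of degree $d$ has at most $B$ preperiodic points in $\Acal(K,D,H)$.
\end{thm}

This follows from our main result, which concerns the Call--Silverman canonical height $\hhat_f$. We write $h(f)$ for the height of the point of $\PP^{2d+1}$ given by the coefficients of $f$.

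\begin{thm}\label{MainThm}
For all $d,K,D,H$ there are constants $B$ and $\epsilon>0$ such that, for every non-special map $f\in\Qbar(z)$ of degree $d$,
$$
\#\{x\in\Acal(K,D,H)\mid \hhat_f(x)\leq\epsilon\max(1,h(f))\}\leq B.
$$
\end{thm}

Taking $D=1$ and a single map $f\in K(z)$ recovers the theorem of Ferraguti--Pagano quoted above. For dynamical Galois groups we obtain the following uniform statement.

\begin{cor}\label{BackwardCor}
For all $d,K,D,H$ there is a constant $B$ with the following properties. Let $f\in\CC(z)$ be non-special of degree $d$, and let $\alpha\in\PP^1(\Qbar)$ satisfy $h(\alpha)\leq H$.
\begin{itemize}
\item[{\bf (a)}] The backward orbit of $\alpha$ has at most $B$ points in $\Acal(K,D,H)$.
\item[{\bf (b)}] If $f\in\Qbar(z)$ and $h(f)\leq H$, then it has at most $B$ points $x$ with $\deg_\ab(x)\leq D$.
\item[{\bf (c)}] If moreover $f$ and $\alpha$ are defined over $K^\ab$ and $\alpha$ is not exceptional, then $[K^\ab(f^{-n}(\alpha)):K^\ab]>D$ for all $n\geq B$.
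\end{itemize}
\end{cor}

Here are three instances of Theorem~\ref{PreperThm}.
\begin{itemize}
\item[(i)] At most $B(d,n)$ preperiodic points of a non-special map of degree $d$ are sums of $n$ roots of unity, since such sums have height at most $\log n$.
\item[(ii)] The number of preperiodic points of $z^2+\zeta$ in $\QQ^\ab$ is bounded independently of the root of unity $\zeta$. More generally, uniform boundedness holds over the infinite extension $K^\ab$ for non-special maps of given degree and bounded height.
\item[(iii)] Let $g$ be a powering map, a Chebyshev map, or a Latt\`es map with complex multiplication. After conjugation its preperiodic points lie in some $\Acal(K,1,H)$. So $g$ shares at most $B(d,g)$ preperiodic points with any non-special map of degree $d$. This is a case of a conjecture of DeMarco--Krieger--Ye \cite{DKY}. See Gong--Yap \cite{GY} for pairs of polynomials and for an account of the other known cases.
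\end{itemize}

Our constants are not effective. We do not remove their dependence on $H$; doing so would prove the Morton--Silverman conjecture for non-special maps over $K$. The maps in (iii) have to be excluded from Theorem~\ref{PreperThm}. We also exclude Latt\`es maps without complex multiplication, which are treated one at a time in \cite{FP}.

The proof rests on an idea from \cite{FP} and \cite{JSX}. One pairs a small abelian point with a conjugate supplied by the congruences of Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}, and shows that the pairs lie on a preperiodic curve. Three further difficulties appear when $f$ varies.

First, nothing is known in advance about the height or the field of definition of $f$. We use the Arakelov--Zhang pairing and a theorem of Levin to show that a sequence of counterexamples has bounded height and bounded degree over $K^\ab$.

Second, the Galois element which moves the point now moves the map as well. We confine the conjugate map to a finite set which does not depend on the prime being used.

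Third, no prime need be a prime of good reduction for the sequence. The congruence at $p$ has strength about $(\log p)/p$. These numbers have divergent sum, whereas the total amount of bad reduction is bounded by the height. So there is a prime at which the congruence outweighs the bad reduction by any prescribed factor.

We collect the facts we need about periodic curves in \S\ref{CurveSect}, about ramification in \S\ref{RamSect}, and about heights in \S\ref{HeightSect}. In \S\ref{UltraSect} we regard a sequence of maps of bounded height as a single map over a larger field, and we study its small points. Theorem~\ref{MainThm} is proved in \S\ref{ProofSect}, and the other two statements are deduced in \S\ref{CorSect}.

\section{Some lemmas on periodic curves}\label{CurveSect}

The special maps are exactly the postcritically finite maps with Euclidean orbifold \cite{Milnor}, and such maps have at most four postcritical points. Hence the special maps of degree $d$ form a constructible set defined over $\QQ$, and iterates of non-special maps are non-special.

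In this section we work over $\CC$. A {\em correspondence} is an irreducible curve $Y\subset\PP^1\times\PP^1$ on which both coordinates $x,y$ are nonconstant. Its {\em slope} is $\deg(y|_Y)/\deg(x|_Y)$. Two maps $f,g$ are {\em intertwined} if some correspondence is periodic under $f\times g$.

Pakovich defines a class of {\em generalized Latt\`es maps}, which contains the special maps. We need only the following statements, in which $f,R,S$ have degree at least $2$.
\begin{itemize}
\item[(P1)] (\cite{Pak23}, Theorems 4.14--4.15.) If $f$ is not special, there are a nonconstant map $\pi$ and a map $R$, not a generalized Latt\`es map, with $f\circ\pi=\pi\circ R$.
\item[(P2)] (\cite{Pak23}, Theorem 1.1 and \S4.) If $R,S$ are not generalized Latt\`es maps, then every $(R\times S)$-periodic correspondence is parametrized by a pair of maps $(X_1,X_2)$ for which there are maps $Y_1,Y_2$ and $n\geq1$ with
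$$
X_1\circ Y_1=R^n,\qquad X_2\circ Y_2=S^n,\qquad Y_1\circ X_1=Y_2\circ X_2.
$$
\item[(P3)] (\cite{Pak20}, Theorem 1.1.) If $R$ is not special, the maps $A$ satisfying $A\circ X=X\circ R$ for some nonconstant $X$ lie in finitely many conjugacy classes.
\item[(P4)] (\cite{Beaumont}, Corollary 1.4, with \cite{Pak20}, Theorem 1.2.) If $R$ is not special, there are $N\geq1$ and maps $H_1,\dots,H_r$ commuting with $R^N$ such that every nonconstant map commuting with an iterate of $R$ equals $H_a\circ R^{Nk}$ for some $a$ and some $k\geq0$.
\end{itemize}

Part {\bf (b)} of the next lemma is essentially Proposition 3.3 of \cite{FP}.

\begin{lem}\label{CurveLem}
Let $f$ be non-special of degree $d$.
\begin{itemize}
\item[{\bf (a)}] The non-special maps of degree $d$ intertwined with $f$ lie in finitely many conjugacy classes.
\item[{\bf (b)}] There is a finite set $\Ccal$ of correspondences such that every $(f\times f)$-periodic correspondence is $(f^m\times\id)(Y_0)$ or $(\id\times f^m)(Y_0)$ for some $Y_0\in\Ccal$ and $m\geq0$. In particular, only finitely many have any given slope.
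\end{itemize}
\end{lem}
\begin{proof}
We write composition as juxtaposition. Choose $\pi,R$ by (P1), and $N,H_1,\dots,H_r$ by (P4). Let $g$ be non-special of degree $d$, let $Y$ be an $(f\times g)$-periodic correspondence, and write $g\pi'=\pi'S$ as in (P1). An iterate of $R\times S$ maps $(\pi\times\pi')^{-1}(Y)$ into itself, so some component is periodic. Apply (P2) to this component, and put $U=X_2Y_1$ and $U'=X_1Y_2$. Then
\begin{equation}\label{UEq}
UU'=S^{2n},\qquad UR^n=S^nU,\qquad U'S^n=R^nU'.
\end{equation}

{\bf (a)} The maps $T_j=U'S^jU$ commute with $R^n$. Two of $T_0,\dots,T_r$ therefore involve the same $H_a$ in (P4). Comparing degrees gives $T_{j+e}=T_jR^e$ for some $j$ and some $1\leq e\leq r$. Compose on the left with $U$, and then with a suitable iterate of $S$. This gives $S^M(S^eU)=S^M(UR^e)$ for a multiple $M$ of $n$. By (\ref{UEq}) we get $(S^eU)R^M=(UR^e)R^M$, and hence $S^eU=UR^e$.

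It follows that $S^{r!}U=UR^{r!}$, where $r$ does not depend on $g$. By (P3), the map $S^{r!}$ lies in finitely many conjugacy classes. By (P4), it commutes with only finitely many maps of degree $d$, so $S$ lies in finitely many classes. Applying (P3) to $g\pi'=\pi'S$ gives the same conclusion for $g$.

{\bf (b)} Take $g=f$, $\pi'=\pi$ and $S=R$. The periodic component is the image of $(R^n,U)$, and hence of $(R^{n+s},UR^s)$ for any $s\geq0$. Choose $s$ with $N\mid n+s$. The map $UR^s$ commutes with $R^n$, so it equals some $H_aR^{Nk}$. After removing a common right factor, the parametrization becomes $(R^m,H_a)$ or $(\id,R^mH_a)$. We may thus take for $\Ccal$ the images of the pairs $(\pi,\pi H_a)$. The last assertion holds because $f\times\id$ divides slopes by $d$, and $\id\times f$ multiplies them by $d$.
\end{proof}

We will also use the following theorem of Levin \cite{Levin}. It concerns the measure of maximal entropy $\mu_f$.

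\begin{thm}[Levin]\label{LevinThm}
If $f\in\CC(z)$ is not special, then only finitely many maps $g$ of any given degree satisfy $\mu_g=\mu_f$.
\end{thm}

\section{Ramification and congruences}\label{RamSect}

Let $G=\Gal(\Qbar/K)$, with Haar probability measure $d\sigma$. For each prime $p$ which splits completely in $K$, fix an embedding $\Qbar\subset\overline{\QQ}_p$. It determines a prime $\pfrak$ of $K$ with $K_\pfrak=\QQ_p$, and an inclusion $\Gal(\overline{\QQ}_p/\QQ_p)\subset G$. Let $\varphi$ be an element of this subgroup lifting Frobenius, and let $\dist$ be the $p$-adic chordal distance. The next lemma adapts the congruences of \cite{AD} and \cite{AZ}.

\begin{lem}\label{CongLem}
Let $p>\max(2,D)$ split completely in $K$, and set $\delta=p^{-1/(pD)}$. Let $M/K$ be a finite extension with $[MK^\ab:K^\ab]\leq D$, and put $E=M\cap K^\ab$, so that $[M:E]\leq D$.
\begin{itemize}
\item[(U)] If $\pfrak$ is unramified in $E$, then $M$ has ramification index at most $D$ at every prime above $\pfrak$. Moreover, for all $j\geq1$, $\sigma\in G$ and $y\in\PP^1(M)$,
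$$
\dist(\varphi^j\sigma y,(\sigma y)^{p^j})\leq\delta.
$$
\item[(R)] If $\pfrak$ ramifies in $E$, there is an element $\tau$ of the inertia group whose restriction to $E$ is nontrivial and has order dividing $p(p-1)$, such that for all $\sigma\in G$ and $y\in\PP^1(M)$,
$$
\dist(\tau\sigma y,\sigma y)\leq\delta.
$$
\end{itemize}
\end{lem}
\begin{proof}
By the local Kronecker--Weber theorem, the inertia group of $E_\pfrak/\QQ_p$ is cyclic, and the prime-to-$p$ part of its order divides $p-1$. The completion of $\sigma M$ has degree at most $D<p$ over $E_\pfrak$, so it is tamely ramified over $E_\pfrak$.

Suppose that $E_\pfrak/\QQ_p$ is at most tamely ramified. Then $\sigma M$ lies in the Galois extension $\QQ_p^{\mathrm{ur}}(p^{1/e})$, where $p\nmid e$ and $e\leq(p-1)D$. In case (U) we have $e\leq D$. Two points over this field with the same reduction are at distance at most $p^{-1/e}\leq\delta$. This proves (U). It also proves (R) in the tame case, with $\tau$ any inertia element which is nontrivial on $E$.

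Otherwise let $T$ be the maximal tame extension of $\QQ_p$. Let $k\geq1$ be least such that $E_\pfrak\subset T(\zeta)$, where $\zeta$ has order $p^{k+1}$. Then $\sigma M\subset T(\zeta)$ for all $\sigma$. Let $\tau$ induce an element of order $p$ in $\Gal(T(\zeta)/T)$, so that $\tau\zeta=\omega\zeta$ with $\omega$ of order $p$. By minimality of $k$, it is nontrivial on $E$.

Every integer of $T(\zeta)$ is a polynomial, with unramified integral coefficients, in some $\varpi$ with $\varpi^m=\zeta-1$ and $p\nmid m$. The unit $\tau\varpi/\varpi$ reduces to $1$, since $\tau$ has order $p$ on $T(\zeta)$. Therefore
$$
\left|\frac{\tau\varpi}{\varpi}-1\right|=\left|\Big(\frac{\tau\varpi}{\varpi}\Big)^m-1\right|=\left|\frac{\omega-1}{\zeta-1}\right|\leq p^{-1/p}\leq\delta.
$$
Thus $\tau$ moves each integer of $T(\zeta)$ by at most $\delta$. Apply this to $\sigma y$ or to its reciprocal.
\end{proof}

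\section{Heights and the Arakelov--Zhang pairing}\label{HeightSect}

From now on $C$ denotes a positive constant depending only on $d$, which may change from line to line. Sums over $v$ run over the places of a number field $L\supset K$ over which everything is defined, with weights $r_v=[L_v:\QQ_v]/[L:\QQ]$. On vectors, $\|\cdot\|_v$ is the maximum norm at finite places and the Euclidean norm at infinite places. On polynomials it is the largest absolute value of a coefficient.

By {\em the lift} of a map $f$ of degree $d$ we mean the pair of binary forms $F=(F_0,F_1)$ representing $f$ whose first nonzero coefficient is $1$. Put
$$
m_v(f)=\log\|F\|_v+\log^+|1/\Res F|_v+\begin{cases}1&\text{if }v\mid\infty,\\0&\text{otherwise.}\end{cases}
$$
The function $u_v(x)=\log\|F(x)\|_v-d\log\|x\|_v$ on $\PP^1$ satisfies $|u_v|\leq Cm_v(f)$, by the usual resultant identities \cite{Silverman}. The escape rate
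$$
\Gcal_{f,v}(x)=\log\|x\|_v+\sum_{l\geq0}d^{-l-1}u_v(f^l(x))
$$
satisfies $\Gcal_{f,v}\circ F=d\,\Gcal_{f,v}$ and $\hhat_f=\sum_vr_v\Gcal_{f,v}$. We have
\begin{equation}\label{BasicBounds}
\big|\Gcal_{f,v}-\log\|\cdot\|_v\big|\leq Cm_v(f),\qquad\sum_vr_vm_v(f)\leq C(1+h(f)).
\end{equation}
In particular $|\hhat_f-h|\leq C(1+h(f))$.

Let $\mu_{f,v}$ be the canonical measure of $f$ on the Berkovich line. Its logarithmic potential is $\Gcal_{f,v}(z,1)$, up to an additive constant. Let $(\cdot,\cdot)_v$ be the mutual energy of Favre--Rivera-Letelier \cite{FRL}. It has kernel $-\log|z-w|_v$, with the classical diagonal omitted. It is positive definite on measures of mass zero with continuous potentials. The Arakelov--Zhang pairing is
$$
\langle f,g\rangle=\tfrac12\sum_vr_v(\mu_{f,v}-\mu_{g,v},\mu_{f,v}-\mu_{g,v})_v,
$$
and its square root satisfies the triangle inequality; see Fili \cite{Fili}. Along any sequence of distinct $f$-preperiodic points, $\hhat_g$ tends to $\langle f,g\rangle$ (\cite{PST}, Theorem 1).

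Part {\bf (a)} below is proved by the regularization method of \cite{FRL}, \cite{Fili} and \cite{DKY}. We need to keep track of the dependence on the maps.

\begin{prop}\label{AZProp}
Let $f,g\in\Qbar(z)$ have degree $d$.
\begin{itemize}
\item[{\bf (a)}] For every set $X\subset\Qbar$ of $N\geq2$ points,
$$
\langle f,g\rangle\leq\frac2N\sum_{x\in X}\big(\hhat_f(x)+\hhat_g(x)\big)+C\big(1+h(f)+h(g)\big)\frac{\log N}{N}.
$$
\item[{\bf (b)}] $h(f)\leq C(1+\langle f,z^d\rangle)$.
\end{itemize}
\end{prop}
\begin{proof}
{\bf (a)} Let $m_v=m_v(f)+m_v(g)$ and $n=\lceil\log_dN\rceil$. In the chordal metric, $f$ is Lipschitz with constant $e^{Cm_v}$. So is $u_v$ if $v$ is infinite. If $v$ is finite, then $u_v(x)=u_v(y)$ whenever $x,y$ are at distance less than $e^{-Cm_v}$, and $u_v=0$ if $m_v=0$.

Set $\rho_v=e^{-C_1nm_v}$, with $C_1$ large in terms of $d$. Use these estimates on the first $n$ terms of the series defining $\Gcal_{f,v}$, and use $|u_v|\leq Cm_v$ on the rest. We find that $\Gcal_{f,v}(z,1)$ varies by at most $Cm_v/N$ on each closed disc of radius $\rho_v$. The same is true for $g$.

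Let $[X]$ be the uniform probability measure on $X$. For $x\in X$, let $\nu_x$ be the uniform measure on the circle $|z-x|_v=\rho_v$ if $v$ is infinite. If $v$ is finite, let it be the Dirac mass at the Berkovich point of the disc $|z-x|_v\leq\rho_v$. Then $(\nu_x,\nu_x)_v=-\log\rho_v$, and $(\nu_x,\nu_y)_v\leq-\log|x-y|_v$ for $x\neq y$. The average $\nu_v$ of the $\nu_x$ therefore satisfies
$$
(\mu_{f,v}-\nu_v,\mu_{f,v}-\nu_v)_v\leq(\mu_{f,v}-[X],\mu_{f,v}-[X])_v+\frac{Cnm_v}{N}.
$$
The weighted sum over $v$ of the first term on the right is $\frac2N\sum_{x}\hhat_f(x)$. This follows from the formula for $\hhat_f$ in \cite{FRL} and the product formula. The same estimate holds for $g$. Finally, positivity bounds the energy of $\mu_{f,v}-\mu_{g,v}$ by twice the sum of the energies of $\mu_{f,v}-\nu_v$ and $\mu_{g,v}-\nu_v$. Now use (\ref{BasicBounds}).

{\bf (b)} All but finitely many $f$-preperiodic points have Weil height at most $1+\langle f,z^d\rangle$. So we may choose $2d+1$ points $y_j$ such that both $y_j$ and $f(y_j)$ obey this bound. Consider the linear conditions on a pair $\tilde F$ of forms of degree $d$ which say that $\tilde F(y_j)$ lies on the line $f(y_j)$. They force the form $F_0\tilde F_1-F_1\tilde F_0$, of degree $2d$, to vanish. Hence their solutions are the scalar multiples of $F$, and Cramer's rule gives the bound.
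\end{proof}

\section{Sequences of bounded height}\label{UltraSect}

Fix a nonprincipal ultrafilter $\Ucal$ on $\NN$. Limits in $i$ are taken along $\Ucal$, and ``for most $i$'' means for a set of $i$ belonging to $\Ucal$. Let $\Omega$ be the subfield of the ultrapower $\Qbar^\NN/\Ucal$ formed by the sequences of bounded height. (This is a basic example of a globally valued field in the sense of Ben Yaacov and Hrushovski, but we use none of their theory.) The field $\Omega$ is algebraically closed and has the cardinality of the continuum. It is therefore isomorphic to $\CC$, and Lemma~\ref{CurveLem} applies over it.

A map $f\in\Omega(z)$ of degree $d$ is represented by a sequence $(f_i)$ of maps of degree $d$ and bounded height. It is special if and only if most $f_i$ are special. We call $x=(x_i)\in\PP^1(\Omega)$ {\em small for $f$} if $\lim\hhat_{f_i}(x_i)=0$. In that case $f(x)$ is also small for $f$. A sequence $\gamma=(\gamma_i)$ in $G$ acts on $\Omega$ as a field automorphism, and it carries small points for $f$ to small points for the conjugate map $f^\gamma$.

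\begin{prop}\label{FieldProp}
Let $f\in\Omega(z)$ be non-special of degree $d$. Suppose that infinitely many small points $x$ for $f$ satisfy $\deg_\ab(x_i)\leq D$ for most $i$. Then $\lim\deg_\ab(f_i)<\infty$.
\end{prop}
\begin{proof}
Suppose not. Then $f$ has infinitely many distinct conjugates $f^\gamma$, where $\gamma$ runs over sequences in $\Gal(\Qbar/K^\ab)$. Call two maps $g,g'$ over $\Omega$ equivalent if $\lim\langle g_i,g'_i\rangle=0$.

Each of the given points has at most $D$ images under such $\gamma$. So among any $D+1$ of the $\gamma$, there are two which agree on infinitely many of these points. The corresponding conjugates of $f$ have infinitely many small points in common, and they are equivalent by Proposition~\ref{AZProp}~{\bf (a)}. Thus the conjugates fall into at most $D$ classes. One class contains infinitely many distinct maps $g^{(1)},g^{(2)},\dots$.

Their coefficients generate a countable field $k$. List its nonzero elements as $a^{(1)},a^{(2)},\dots$, and represent $a^{(j)}$ by nonzero numbers $a^{(j)}_i$ of height at most $c_j$. Average over the embeddings $\iota:\Qbar\to\CC$ with respect to Haar measure. The mean of $\big|\log|\iota a_i^{(j)}|\big|$ is at most $2c_j$. Let $e_{ij}(\iota)\geq0$ be the energy of the difference of the measures of maximal entropy of $\iota g_i^{(1)}$ and $\iota g_i^{(j)}$. Its mean is at most $2\langle g^{(1)}_i,g^{(j)}_i\rangle$. By Markov's inequality, for each $i$ there is an embedding $\iota_i$ such that, for all $j\geq1$,
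$$
\big|\log|\iota_ia_i^{(j)}|\big|\leq2^{j+3}c_j\qquad\text{and}\qquad e_{ij}(\iota_i)\leq2^{j+3}\langle g^{(1)}_i,g^{(j)}_i\rangle.
$$

By the first inequality, $\iota(a)=\lim\iota_i(a_i)$ defines a field embedding $k\to\CC$. The escape rate depends continuously on the coefficients of a complex map, uniformly on the unit sphere, so the energy is continuous as well. The second inequality then shows that the maps $\iota g^{(j)}$ all have the same measure of maximal entropy. They are distinct and non-special, which contradicts Theorem~\ref{LevinThm}.
\end{proof}

Now let $p$ split completely in $K$, and keep the notation of \S\ref{RamSect}. Each $\sigma\in G$ gives an absolute value $|a|_\sigma=|\sigma a|$ on $\Qbar$ above $\pfrak$. We use the subscript $\sigma$ in the same way for norms, for $\dist$, and for $m_\sigma(f)$. With this notation,
\begin{equation}\label{PlaceSum}
\sum_{v\mid\pfrak}r_v(\cdots)_v=\frac1{[K:\QQ]}\int_G(\cdots)_\sigma\,d\sigma.
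\end{equation}
A {\em set of places} is a sequence $W=(W_i)$ of measurable subsets of $G$. Its measure is the limit of the measures of the $W_i$. An inequality involving objects over $\Omega$ {\em holds on $W$} if, for most $i$, it holds for the $i$-th representatives at every $\sigma\in W_i$.

For a nonzero form $\Phi$ of multidegree $(s_1,\dots,s_k)$ on $(\PP^1)^k$, put
$$
[\Phi]_\sigma(z)=\frac{|\Phi(z)|_\sigma}{\|\Phi\|_\sigma\prod_j\|z_j\|_\sigma^{s_j}}\leq1.
$$
The following proposition takes the place of an equidistribution theorem. Its important feature is that it tolerates a small amount of bad reduction.

\begin{prop}\label{DetProp}
There is a constant $c>0$, depending only on $d$, with the following property. Let $k\in\{1,2\}$, and let $g_1,\dots,g_k\in\Omega(z)$ have degree $d$. Let $\Phi$ be a nonzero multihomogeneous form on $(\PP^1)^k$ over $\Omega$, of total degree $s\geq1$, and let $0<\delta,\theta<1$. Let $Z$ be the set of $z\in\PP^1(\Omega)^k$ such that each $z_j$ is small for $g_j$, and such that
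$$
[\Phi]_\sigma(z)\leq\delta\qquad\text{and}\qquad\max_jm_\sigma(g_j)\leq\eta:=\frac{c\,\theta^2\log(1/\delta)}{s}
$$
hold on some set of places $W_z$ of measure at least $\theta$. Then $Z$ is not Zariski dense.
\end{prop}
\begin{proof}
Let $R=d^n$ and $N=R^k$. We use the basis of Baker--Rumely \cite{BR}. If $F$ is the lift of a map $g$, with iterates $F^{(l)}$, consider the $R$ binary forms
$$
\prod_{l=0}^{n-1}\big(F_0^{(l)}\big)^{a_l}\big(F_1^{(l)}\big)^{d-1-a_l},\qquad0\leq a_l\leq d-1,
$$
of degree $R-1$. They are linearly independent, by induction on $n$. Indeed, if $A,A'$ are coprime forms of degree $e$ and $\sum_aQ_aA^aA'^{\,d-1-a}=0$ with $\deg Q_a<e$, then divisibility by $A$ gives successively $Q_0=0$, $Q_1=0$, and so on. By (\ref{BasicBounds}), each of these forms $b$ satisfies
\begin{equation}\label{BasisBound}
\log|b(x)|_v\leq(R-1)\Gcal_{g,v}(x)+Cn\,m_v(g).
\end{equation}
At finite places we also have $\log\|b\|_v\leq CR\,m_v(g)$.

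Taking products of these forms for $g_1,\dots,g_k$, we obtain a basis $b_1,\dots,b_N$ of the forms of multidegree $(R-1,\dots,R-1)$. Suppose that $Z$ is dense. Then there are $z^{(1)},\dots,z^{(N)}\in Z$ with $\Delta=\det(b_l(z^{(a)}))\neq0$, where homogeneous coordinates have been chosen for each point. Pass to the $i$-th representatives, for most $i$, and drop $i$ from the notation. Put $m_v=\sum_jm_v(g_j)$ and
$$
\ell_v=\log|\Delta|_v-(R-1)\sum_{a,j}\Gcal_{g_j,v}\big(z_j^{(a)}\big).
$$
This does not depend on the choice of coordinates. By the product formula and smallness, $\sum_vr_v\ell_v$ tends to $0$ along $\Ucal$. By (\ref{BasisBound}), and since $\log N!\leq CNn$,
\begin{equation}\label{AllPlaces}
\ell_v\leq CNn\,m_v\qquad\text{for all }v.
\end{equation}

We improve this above $\pfrak$. Let $t=\lfloor\theta R/(2s)\rfloor$, and let $\beta(\sigma)$ be the number of $a$ with $\sigma\in W_{z^{(a)}}$. Suppose that $\beta(\sigma)>0$, so that $m_\sigma\leq2\eta$. Working over a finite extension of $\QQ_p$, scale $\Phi$ and all coordinate vectors to have norm one. By Gauss's lemma, the integral forms divisible by $\Phi^t$ make up a direct summand of the module of all integral forms of our multidegree. Its corank is at most $tsR^{k-1}\leq\theta N/2$.

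Choose an integral basis extending a basis of this summand, and expand the determinant of its values at the $z^{(a)}$. Each term has at least $\beta(\sigma)-\theta N/2$ factors of absolute value at most $\delta^t$, and its other factors are integral. Returning to the basis $b_l$, and replacing $\log\|\cdot\|_\sigma$ by the escape rates, adds at most $CNR\eta$ to the logarithm. Hence
$$
\ell_\sigma\leq CNn\,m_\sigma+CNR\eta-t\big(\beta(\sigma)-\theta N/2\big)\log(1/\delta).
$$
By (\ref{AllPlaces}), this inequality is also true when $\beta(\sigma)=0$.

Sum over all places, using (\ref{PlaceSum}) and $\lim\int\beta\,d\sigma\geq\theta N$. We obtain
$$
0\leq CNn\Big(1+\sum_j\lim h(g_{j,i})\Big)+\frac{N}{[K:\QQ]}\Big(CR\eta-\frac{\theta t}{2}\log\frac1\delta\Big).
$$
Divide by $NR$ and let $n\to\infty$. This gives $C\eta\geq\theta^2\log(1/\delta)/(4s)$, which is false if $c<1/(4C)$.
\end{proof}

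\section{Small abelian points}\label{ProofSect}

In this section we prove Theorem~\ref{MainThm}. Suppose that it fails for some $d,K,D,H$. Then for each $i\geq2$ there are a non-special map $f_i\in\Qbar(z)$ of degree $d$ and a set $X_i\subset\Acal(K,D,H)\setminus\{\infty\}$ of $i$ points, on which $\hhat_{f_i}\leq\max(1,h(f_i))/i$. Proposition~\ref{AZProp}, with $g=z^d$, gives
$$
h(f_i)\leq C(1+H)+C(1+h(f_i))\frac{\log i}{i}.
$$
So $h(f_i)$ is bounded, and the $f_i$ define a non-special map $f\in\Omega(z)$. The sequences $(x_i)$ with $x_i\in X_i$ form an infinite set $X$ of small points for $f$. By Proposition~\ref{FieldProp}, $\deg_\ab(f_i)$ is bounded for most $i$.

\medskip\noindent\underline{Step 1: Data which do not depend on the prime.}
Choose three periodic points of $f$, with common period $n_0$. They are algebraic over the field generated by the coefficients of $f$, so they too have bounded degree over $K^\ab$. Conjugate $f$ and $X$ so that these points become $0,1,\infty$. After enlarging $D$, we may assume that $\deg_\ab(f_i,x_i)\leq D$ for all $x\in X$ and most $i$.

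Let $\Fcal$ be the set of non-special maps $g\in\Omega(z)$ of degree $d$ which are intertwined with $f$ and for which $g^{n_0}$ fixes $0,1,\infty$. It contains $f$. It is finite by Lemma~\ref{CurveLem}~{\bf (a)}, because each conjugacy class has finitely many members normalized in this way. Put
$$
J=\#\Fcal,\qquad\theta=\frac1{2D^J}.
$$

Let $\Ccal$ be as in Lemma~\ref{CurveLem}~{\bf (b)}. Consider the components of the curve $f(x)=f(y)$, together with the finitely many $(f\times f)$-periodic correspondences of slope $1$. Discard the diagonal, and let $P(x,y)$ be a bihomogeneous form defining the union of the rest. The binary form $\Phi_0(x)=P(x,x)$ is nonzero, of some degree $s_0\geq2$.

Let $A_0\subset\Omega$ consist of $0$, the resultant of the lift of $f$, and all coefficients of $P$, of $\Phi_0$ and of the lifts of the maps in $\Fcal$. Let $A$ be the finite set of nonzero differences of elements of $A_0$. Finally, with $c$ as in Proposition~\ref{DetProp}, put
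$$
\kappa=\min\Big(\frac14,\frac{c\,\theta^2}{4s_0}\Big).
$$

\medskip\noindent\underline{Step 2: The prime.}
For a prime $p$ which splits completely in $K$, define
$$
\lambda(\sigma)=\sum_{a\in A}\big|\log|a|_\sigma\big|,\qquad\Lambda(p)=\lim\int_G\lambda(\sigma)\,d\sigma.
$$
By (\ref{PlaceSum}) we have $\sum_p\Lambda(p)\leq2[K:\QQ]\sum_{a\in A}\lim h(a_i)<\infty$. On the other hand, the sum of $(\log p)/p$ over the split primes diverges. So there are arbitrarily large split primes with
$$
\Lambda(p)<\frac{\kappa\log p}{2pD}.
$$
Fix one which exceeds $d$, $D$, and both degrees of every curve in $\Ccal$. Put $\delta=p^{-1/(pD)}$.

By Markov's inequality, $\lambda(\sigma)\leq\kappa\log(1/\delta)$ holds on a set of places $V$ of measure at least $1/2$. Consequently, the following hold on $V$:
\begin{equation}\label{GoodPlaces}
m_\sigma(f)\leq2\kappa\log(1/\delta),\qquad\frac{\|P\|_\sigma}{\|\Phi_0\|_\sigma}\leq\delta^{-1/2},\qquad\dist_\sigma(a,a')\geq\delta^{3/4},
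\end{equation}
where $a,a'$ are any two distinct elements of $A_0$.

\medskip\noindent\underline{Step 3: The conjugates.}
For $x\in X$, apply Lemma~\ref{CongLem} to the fields $M_i=K(f_i,x_i)$, with $E_i=M_i\cap K^\ab$. The same case occurs for most $i$. Replacing $X$ by an infinite subset, we may assume that it is the same case for all $x$. We use the following notation.
\begin{itemize}
\item In case (U), let $\tau_i=\varphi$, let $j$ range over $1,\dots,J$, and put $q=p^j$.
\item In case (R), let $\tau_i$ be given by the lemma, and put $j=q=1$.
\end{itemize}
In case (U), the number $m_\sigma(f_i)$ is an integer multiple of $(\log p)/e$ for some $e\leq D$. So (\ref{GoodPlaces}) forces
\begin{equation}\label{ExactGood}
m_\sigma(f)=0\quad\text{on }V\quad\text{in case (U)}.
\end{equation}

Since $E_i/K$ is abelian, all the elements $\sigma^{-1}\tau_i^j\sigma$ agree on $E_i$. For each $j$ they therefore induce at most $D$ embeddings of $M_i$. By the pigeonhole principle, there is a set of places $W_x\subset V$, of measure at least $\theta$, on which these embeddings do not depend on $\sigma$ for any $j$. Choose $\sigma_i\in W_{x,i}$ and put $\gamma_x=(\sigma_i^{-1}\tau_i\sigma_i)$. Then $\sigma\gamma_{x,i}^j=\tau_i^j\sigma$ on $M_i$ for every $\sigma\in W_{x,i}$. Hence, for every point $y$ defined over the $M_i$,
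\begin{equation}\label{Congruence}
\dist_\sigma(\gamma_x^jy,y^q)\leq\delta\qquad\text{and}\qquad m_\sigma(f^{\gamma_x^j})=m_\sigma(f)\qquad\text{on }W_x.
\end{equation}

We record a finiteness property. Let $a$ be $f$ or $x$. On the field $K(a_i)\cap K^\ab$, the element $\gamma_{x,i}^j$ acts as $\varphi^j$ in case (U). In case (R) it acts as an element of order dividing $p(p-1)$ in a cyclic inertia group. Each such automorphism has at most $D$ extensions to $K(a_i)$. It follows that the maps $f^{\gamma_x^j}$ take finitely many values as $x$ varies. The same argument, applied to $\gamma_x^{-j}$ and the point $\gamma_x^jx$, shows that $x\mapsto\gamma_x^jx$ is finite-to-one. Shrinking $X$ again, we may assume for each $j$ that $g_j=f^{\gamma_x^j}$ does not depend on $x$.

\begin{lem}\label{PairLem}
For each $j$, infinitely many of the pairs $(x,\gamma_x^jx)$ lie on a single $(f\times g_j)$-preperiodic correspondence. In particular $g_j\in\Fcal$.
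\end{lem}
\begin{proof}
The map $f\times g_j$ sends the set
$$
Z_0=\{(f^n(x),\gamma_x^jf^n(x))\mid x\in X,\ n\geq0\}
$$
into itself. The first coordinates of its points are small for $f$, and the second coordinates are small for $g_j$. Let $\Phi(x,y)=x_0^qy_1-x_1^qy_0$, so that $[\Phi]_\sigma(x,y)=\dist_\sigma(y,x^q)$.

By (\ref{Congruence}), the set $Z_0$ satisfies the hypotheses of Proposition~\ref{DetProp}. The bound on $m_\sigma$ comes from (\ref{ExactGood}) in case (U). In case (R) we have $s=2$, and it comes from (\ref{GoodPlaces}) and $2\kappa\leq c\theta^2/2$. So the Zariski closure of $Z_0$ is a proper closed set, mapped into itself by a finite morphism. Its one-dimensional components are therefore preperiodic.

One of them contains infinitely many pairs $(x,\gamma_x^jx)$. It is a correspondence, because $x\mapsto\gamma_x^jx$ is a finite-to-one function. Thus $f$ and $g_j$ are intertwined. The other conditions defining $\Fcal$ are preserved by field automorphisms.
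\end{proof}

\noindent\underline{Step 4: Case (U).}
The $J+1$ maps $f,g_1,\dots,g_J$ lie in $\Fcal$, so two of them coincide. Hence $g_j=f$ for some $1\leq j\leq J$. Fix this $j$ and $q=p^j$. Push forward the curve of Lemma~\ref{PairLem} by a suitable iterate of $f\times f$. We obtain an $(f\times f)$-periodic correspondence $Y$ containing $(y,\gamma_x^jy)$ for infinitely many points $y=f^n(x)$. Let $Q$ be a bihomogeneous equation of $Y$, and put $\Phi(y)=Q(y,y^q)$.

We claim that $\|\Phi\|_\sigma=\|Q\|_\sigma$ on $V$. If this fails at $\sigma$, then the reduction of $Y$ at $\sigma$ contains the graph of $y\mapsto y^q$, which has slope $q$. By Lemma~\ref{CurveLem}~{\bf (b)}, $Y$ is the image of some $Y_0\in\Ccal$ under $f^m\times\id$ or $\id\times f^m$. By (\ref{ExactGood}), $f$ has good reduction at $\sigma$, so the reduction of $Y$ is the image of the reduction of $Y_0$. Some component of the reduction of $Y_0$ must then have slope $d^{\pm m}q$. Since $p\nmid d$, one of the two degrees of this component is a positive multiple of $p$. This is impossible, because both degrees of $Y_0$ are less than $p$. The claim follows, and in particular $\Phi\neq0$.

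We have $Q(y,\gamma_x^jy)=0$. By (\ref{Congruence}), the ultrametric inequality and the claim, $[\Phi]_\sigma(y)\leq\delta$ holds on $W_x$. In view of (\ref{ExactGood}), Proposition~\ref{DetProp} with $k=1$ allows only finitely many such $y$. This is a contradiction.

\medskip\noindent\underline{Step 5: Case (R).}
Let $a$ be a coefficient of the lift of $f$. Since $g_1\in\Fcal$, both $a$ and $\gamma_xa$ lie in $A_0$. By (\ref{Congruence}) they are at distance at most $\delta$ on $W_x$, so they are equal by (\ref{GoodPlaces}). Thus $g_1=f$. But $\gamma_{x,i}$ is nontrivial on $E_i\subset K(f_i,x_i)$. Hence $\gamma_xx\neq x$, and the curve of Lemma~\ref{PairLem} is not the diagonal.

Follow the forward orbit of this curve under $f\times f$. If it reaches the diagonal, let $Y$ be the last curve before it does so. Otherwise let $Y$ be a periodic curve in the orbit. Either way, $Y$ is not the diagonal, and it contains $(y,\gamma_xy)$ for infinitely many points $y=f^n(x)$.

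We claim that $P$ vanishes on $Y$. In the first case $Y$ is a component of $f(x)=f(y)$, and the claim is clear. In the second case we must show that the slope $\rho$ of $Y$ is $1$.

The element $\gamma_{x,i}^{p(p-1)}$ fixes $E_i$, so it permutes the at most $D$ embeddings of $M_i$ over $E_i$. Therefore $\gamma_x^my=y$ for $m=p(p-1)D!$. Since $\gamma_x$ fixes $f$, the conjugate curves $\gamma_x^lY$ are $(f\times f)$-periodic of slope $\rho$. There are finitely many such curves. So for infinitely many $x$, the curves $Y_l=\gamma_x^lY$, for $0\leq l<m$, do not depend on $x$. The tuples $(y,\gamma_xy,\dots,\gamma_x^{m-1}y)$ give infinitely many points of
$$
\{(z_0,\dots,z_{m-1})\mid(z_l,z_{l+1})\in Y_l\text{ for all }l\bmod m\}.
$$
This set therefore contains an irreducible curve. On that curve every $z_l$ is nonconstant, and $\deg z_{l+1}=\rho\deg z_l$ for all $l$ modulo $m$. Hence $\rho^m=1$, so $\rho=1$, and the claim is proved.

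Thus $P(y,\gamma_xy)=0$ for infinitely many $y$. By (\ref{Congruence}) and (\ref{GoodPlaces}),
$$
[\Phi_0]_\sigma(y)\leq\delta\,\frac{\|P\|_\sigma}{\|\Phi_0\|_\sigma}\leq\delta^{1/2}\qquad\text{and}\qquad m_\sigma(f)\leq\frac{c\,\theta^2\log(\delta^{-1/2})}{s_0}
$$
hold on $W_x$. Proposition~\ref{DetProp}, with $k=1$ and with $\delta^{1/2}$ in place of $\delta$, allows only finitely many such $y$. This contradiction proves Theorem~\ref{MainThm}. \qed

\section{Preperiodic points and backward orbits}\label{CorSect}

\begin{proof}[Proof of Theorem~\ref{PreperThm}]
Let $f\in\CC(z)$ be non-special of degree $d$, and let $x_1,\dots,x_N\in\Acal(K,D,H)$ be distinct preperiodic points. Choose $a<b$ with $f^a(x_j)=f^b(x_j)$ for all $j$. The non-special maps of degree $d$ satisfying these equations form a nonempty constructible set defined over $\Qbar$. It has a $\Qbar$-point, and for that map all the $x_j$ have canonical height zero. Theorem~\ref{MainThm} now bounds $N$.
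\end{proof}

\begin{proof}[Proof of Corollary~\ref{BackwardCor}]
{\bf (a)} Specializing as in the previous proof, we may assume that $f\in\Qbar(z)$. By (\ref{BasicBounds}), a point $x\in f^{-n}(\alpha)$ satisfies
$$
\hhat_f(x)=d^{-n}\hhat_f(\alpha)\leq d^{-n}(H+C)\max(1,h(f)).
$$
Take $\epsilon$ from Theorem~\ref{MainThm}, and choose $n_1$ with $d^{-n_1}(H+C)\leq\epsilon$. That theorem bounds the number of points of $\Acal(K,D,H)$ at levels $n\geq n_1$. The earlier levels contain fewer than $d^{n_1}$ points.

{\bf (b)} By (\ref{BasicBounds}), the whole backward orbit has Weil height at most $C(1+H)$. Apply {\bf (a)} with this larger value of $H$.

{\bf (c)} The sets $S_n=\bigcup_{l\leq n}f^{-l}(\alpha)$ increase strictly, since $S_n=S_{n+1}$ would make $\alpha$ exceptional. So $S_n$ has more than $n$ points, all defined over $K^\ab(f^{-n}(\alpha))$. If this field has degree at most $D$ over $K^\ab$, then {\bf (b)} gives $n<B$.
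\end{proof}

\end{document}
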